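# QUOTIENTS BY LINES OF Q-FACTORIAL SPHERICAL VARIETIES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We show that on a $\mathbb Q$-factorial spherical variety covered by lines, the quotient by chains of covering lines is an everywhere defined morphism. Its target is projective in the horospherical and toroidal cases, but not in general. For toric varieties we determine the local form of this morphism, which need not be locally trivial.

## INTRODUCTION

A line in a projective variety $X\subset\mathbb P^N$ will be called a *covering line* if it belongs to an irreducible closed family of lines that sweeps out $X$. One would like to contract the chains of covering lines, and nothing else, by a morphism defined on all of $X$. Casagrande and Di Rocco [CD08, Theorem 4.2] constructed such a fibration for $\mathbb Q$-factorial toric varieties. Our main result extends it to all $\mathbb Q$-factorial spherical varieties.

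**Theorem 4.1.** *Let $X\subset\mathbb P^N$ be a $\mathbb Q$-factorial spherical variety covered by lines, and let $\ell_1,\dots,\ell_r$ be the distinct numerical classes of its covering lines. There is a unique equivariant morphism $\phi\colon X\to Z$ onto a complete $\mathbb Q$-factorial spherical variety such that:*

(i) *two points have the same image if and only if a chain of covering lines joins them. In particular, $\phi$ contracts every line meeting the open orbit.*

*Moreover:*

(ii) *the $\ell_i$ are linearly independent, they generate the cone of curves contracted by $\phi$, and $\rho_Z=\rho_X-r$;*

(iii) *the covering lines of class $\ell_i$ have their own quotient $\phi_i\colon X\to Z_i$, with $\rho_{Z_i}=\rho_X-1$, and the general fibers $F$ of $\phi$ and $J_i$ of $\phi_i$ satisfy $\dim F\ge\sum_i\dim J_i$;*

(iv) *$Z$ is projective if $X$ is horospherical, or if some closed orbit lies in no color.*

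A normal variety with an action of a connected reductive group is spherical when a Borel subgroup has an open orbit. Toric varieties, flag varieties and normal equivariant compactifications of symmetric spaces are examples. Part (iv) applies to all toroidal varieties, and hence to toric ones.

Campana's construction [Cam81] always gives a quotient on a dense open subset, so the difficulty lies in the boundary. Bonavero, Casagrande and Druel [BCD07] obtained a global quotient for a quasi-unsplit family on a $\mathbb Q$-factorial variety in two cases: when the variety is toric, and when it has canonical singularities and the quotient has dimension at most three. Their toric theorem is the one used in [CD08]. Lines of large anticanonical degree on manifolds are treated in [NO12]. Linear subspaces of arbitrary toric varieties are described by Cayley structures in [Ito15, IZ17, FI21]; the resulting fibrations are in general only rational maps.

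The toric argument of [BCD07] uses induction on invariant divisors and the equidimensionality of the quotient. In a spherical variety, orbit closures need not be $\mathbb Q$-factorial and fibers can jump in dimension. We construct the colored fan of $Z$ directly from valuations in §2, and identify the special fibers in §3. These sections apply to any invariant quasi-unsplit family of rational curves on a complete $\mathbb Q$-factorial spherical variety.

For toric varieties we obtain a more precise statement.

**Corollary 5.1.** *If $X$ is toric, each $J_i$ is a projective join of Picard number one. Over each maximal invariant affine open subset of $Z$, the variety $X$ is the quotient of $J_1\times\dots\times J_r\times\mathbb C^{\dim Z}$ by a finite subgroup of its torus. This subgroup is trivial if $X$ is smooth.*

Theorem 4.2 of [CD08] asserts that $\phi$ is locally trivial with fiber $J_1\times\dots\times J_r$. Examples 5.2 and 5.3 show that both assertions fail in general, so the finite group is needed.

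Finally, §6 shows that $\mathbb Q$-factoriality cannot be omitted from Theorem 4.1, and that $Z$ can be non-projective even for smooth spherical $X$.

## 1. Notation and preliminaries

The ground field is $\mathbb C$. We write $\mathcal N^1(X)$ and $\mathcal N_1(X)$ for the $\mathbb Q$-vector spaces of numerical classes of divisors and curves, and $\rho_X$ for their dimension.

**Spherical varieties.** Fix a connected reductive group $G$ and a Borel subgroup $B$. Let $X$ be a spherical $G$-variety. It has finitely many orbits, whose closures are spherical.

Let $M=M(X)$ be the lattice of weights $\chi$ of the $B$-eigenfunctions $f_\chi\in\mathbb C(X)$. Its rank is the *rank* of $X$. Set $N_{\mathbb Q}=\operatorname{Hom}(M,\mathbb Q)$. Let $\mathcal D$ be the finite set of $B$-stable prime divisors; those which are not $G$-stable are the *colors*. Define $e_D\in N_{\mathbb Q}$ by
$$\operatorname{div}f_\chi=\sum_{D\in\mathcal D}\langle e_D,\chi\rangle D .$$
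For a $G$-orbit $\Omega$, let $\mathcal D_\Omega$ be the set of $D\in\mathcal D$ containing $\Omega$, and let $\sigma_\Omega$ be the cone generated by the corresponding $e_D$.

We use the following facts. A general reference is [Tim11].

**(S1)** *Divisors* [Bri89, Bri93]. The class group is generated by $\mathcal D$, with relations $\operatorname{div}f_\chi$. Every $D\in\mathcal D\smallsetminus\mathcal D_\Omega$ is Cartier along $\Omega$. The variety $X$ is $\mathbb Q$-factorial if and only if $(e_D)_{D\in\mathcal D_\Omega}$ is linearly independent for every $\Omega$.

Suppose $X$ is complete and $\mathbb Q$-factorial. Then $\gamma\mapsto(D\cdot\gamma)_D$ identifies $\mathcal N_1(X)$ with the space of linear relations among the $e_D$. For a closed orbit $O$, the set $\mathcal D_O$ gives a basis of $N_{\mathbb Q}$, and $\mathcal D\smallsetminus\mathcal D_O$ gives a basis of $\mathcal N^1(X)$. A class is ample if and only if its coordinates in the latter basis are positive for every $O$.

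**(S2)** *Valuations* [Bri90, Kno91]. Restriction to eigenfunctions identifies the $G$-invariant $\mathbb Q$-valued valuations with a cone
$$\mathcal V=\mathcal V(X)=\{\nu\in N_{\mathbb Q}\mid\langle\nu,\gamma\rangle\le0\text{ for all }\gamma\in\Sigma\}.$$
Its nonzero elements are multiples of divisorial valuations. The *spherical roots* $\gamma\in\Sigma$ are linearly independent primitive elements of $M$. They are nonnegative combinations of simple roots, and $(\gamma,\gamma')\le0$ for $\gamma\neq\gamma'$, where $(\ ,\ )$ is a Weyl-invariant scalar product. The variety is horospherical exactly when $\mathcal V=N_{\mathbb Q}$.

A dominant equivariant rational map $X\dashrightarrow Y$ gives $M(Y)\subseteq M$, and the dual map sends $\mathcal V$ onto $\mathcal V(Y)$. If $\xi\in N_{\mathbb Q}$ vanishes on $\Sigma$, then after replacing $\xi$ by a positive multiple there is a $\mathbb C^*$-action $\lambda$ on $X$, commuting with $G$, such that $f_\chi(\lambda(t)x)=t^{\langle\xi,\chi\rangle}f_\chi(x)$.

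**(S3)** *Colored fans* [Kno91, §§3–4]. A valuation $\nu\in\mathcal V$ has center $\overline\Omega$ if and only if $\nu\in\operatorname{RelInt}\sigma_\Omega$. A face of $\sigma_\Omega$ is the cone of an orbit whose closure contains $\Omega$ if and only if its relative interior meets $\mathcal V$.

Conversely, take a finite collection of strictly convex cones, each generated by elements of $\mathcal V$ and by the nonzero vectors of a chosen set of colors. Suppose that their relative interiors cut out disjoint nonempty subsets of $\mathcal V$, and that the collection is closed under taking faces as above. Then it defines an embedding of the open orbit, which is complete if and only if the cones cover $\mathcal V$.

An equivariant map of open orbits extends to given embeddings if each cone maps into a cone, with its non-dominant colors mapping to colors of that cone. The extension is proper if and only if every invariant valuation which has a center on the target has one on the source.

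**(S4)** *Orbits* [GH15, Theorems 1.1 and 1.2]. We have $M(\Omega)=M\cap\sigma_\Omega^\perp$. The valuation cone of $\overline\Omega$ and the cones of its orbits are the images of those of $X$. A spherical root of $X$ lying in $M(\Omega)$ is a spherical root of $\overline\Omega$.

**(S5)** *Simple roots* (Luna; see [GH15, §2]). A simple root $\alpha$ *moves* a color if the minimal parabolic subgroup $P_\alpha$ does not stabilize it. It moves at most two colors, and exactly two if and only if $\alpha\in\Sigma$. In that case the two colors $D_\pm$ satisfy
$$e_{D_+}+e_{D_-}=\alpha^\vee|_M,\qquad\langle e_{D_\pm},\alpha\rangle=1,$$
and $\langle e_D,\alpha\rangle\le0$ for all other $D\in\mathcal D$. If $\alpha$ moves just one color $D$, then $e_D$ is a positive multiple of $\alpha^\vee|_M$.

**(S6)** *Local structure* [BLV86, Kno91]. The complement of the divisors in $\mathcal D\smallsetminus\mathcal D_\Omega$ is affine, and its stabilizer $P$ is parabolic. It is isomorphic to $P^u\times S$, where $P^u$ is the unipotent radical and $S$ is a closed subvariety, spherical under a Levi subgroup $L$ of $P$. The set $S\cap\Omega$ is a closed $L$-orbit in $S$.

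Let $X$ be complete and $\mathbb Q$-factorial. If $\nu\in\mathcal V$ has center $\overline\Omega$, we write
$$\nu=\sum_{D\in\mathcal D}c_D(\nu)\,e_D,$$
where $c_D(\nu)>0$ for $D\in\mathcal D_\Omega$ and $c_D(\nu)=0$ otherwise. The functions $c_D$ are continuous and piecewise linear. Since a multiple of $D$ has an eigenfunction as a local equation at the generic point of $\Omega$, the number $c_D(\nu)$ is the value of $\nu$ on the $\mathbb Q$-Cartier divisor $D$.

**Families of curves.** By a *family* $V$ on a complete variety $X$ we mean the following data:

- a flat proper morphism $\mathcal C\to V$ onto a complete variety, whose fibers are connected nodal curves of arithmetic genus zero;
- a surjective morphism $u\colon\mathcal C\to X$ which is constant on no fiber.

The *$V$-curves* are the images of the non-contracted components of fibers. One passes through every point. The family is *invariant* if $G$ permutes the $V$-curves. It is *quasi-unsplit of class* $\ell\ne0$ if the numerical class of every $V$-curve is a positive multiple of $\ell$. Two points are *equivalent* if a chain of $V$-curves joins them, and the equivalence classes are called *$V$-classes*.

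The next two lemmas are essentially known; compare [BCD07] and [Kol96, IV.3–4].

**Lemma 1.1.** *Let $V$ be a quasi-unsplit family of class $\ell$.*

(i) *If an irreducible constructible subset of $X\times X$ consists of equivalent pairs, so does its closure.*

(ii) *Let $D$ be $\mathbb Q$-Cartier with $D\cdot\ell=0$. Then $D$ has degree zero on every curve in a $V$-class. If $D$ is effective, its support is a union of $V$-classes.*

*Proof.* Chains of $m$ fibers with marked endpoints are parametrized by a proper scheme. Thus the relation is an increasing countable union of closed sets, which gives (i).

In (ii) we may assume $D$ Cartier. Then $u^*\mathcal O(D)$ is trivial on the fibers, so it comes from $V$. The pullbacks of $\mathcal O(D)$ by the two endpoint maps of the scheme of chains are therefore isomorphic. A curve in the class of $x$ is swept out by endpoints of chains of some fixed length starting at $x$, so $D$ has degree zero on it. Finally, if $D$ is effective, any $V$-curve meeting it is contained in it. ∎

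**Lemma 1.2.** *Let $V$ be an invariant family on a complete spherical variety $X$, and let $X'$ be an orbit closure. There are a dense $G$-stable open set $X'_0\subseteq X'$ and a proper equivariant morphism $q'\colon X_0'\to Y'$ onto a homogeneous space. Its fibers are normal varieties, and they are classes for the relation generated by the $V$-curves contained in $X'$.*

*Proof.* Apply Campana's theorem [Kol96, IV.4.16] to the Stein factorization of $u^{-1}(X')\to V$. It says that the general classes are the fibers of a proper morphism on a dense open subset of $X'$. A general class $F'$ is therefore closed, normal and connected, and it meets the open orbit. Let $K$ be its stabilizer. Distinct translates of $F'$ are disjoint, so $G\times_KF'\to X'$ is injective and dominant. By Zariski's main theorem it is an open immersion. Take $Y'=G/K$. ∎

## 2. The case of one family

In this section and the next, $X$ is a complete $\mathbb Q$-factorial spherical variety, and $V$ is an invariant quasi-unsplit family of class $\ell$. Let $q\colon X_0\to Y$ be the map of Lemma 1.2 for $X'=X$, and let $\pi$ be dual to $M(Y)\subseteq M$.

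Put $d_D=D\cdot\ell$ for $D\in\mathcal D$. Since the $V$-curves cover $X$, we have $d_D\ge0$. Call $D$ *horizontal* if $d_D>0$ and *vertical* otherwise, and write $\mathcal D=\mathcal D^h\sqcup\mathcal D^v$.

A horizontal divisor meets every $V$-curve. It therefore dominates $Y$, and $\pi(e_D)=0$. A vertical divisor is a union of $V$-classes, so it does not dominate $Y$.

**Lemma 2.1.** *The vertical divisors span $\ell^\perp\subset\mathcal N^1(X)$. Hence, up to scalars, $\sum d_De_D=0$ is the only relation among the vectors of the horizontal divisors.*

*Proof.* Let $\Delta$ be Cartier with $\Delta\cdot\ell=0$. It is numerically trivial on a fiber of $q$, by Lemma 1.1. This fiber is normal, and it is unirational because a linear algebraic group acts on it with a dense orbit. So a multiple $m\Delta$ is trivial on it. As $G$ acts trivially on the class group, $m\Delta$ is trivial on every fiber.

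Thus $m\Delta|_{X_0}$ comes from $Y$, whose Picard group is generated by colors. Their preimages are vertical, as are the divisors in $X\smallsetminus X_0$. The last assertion follows from (S1). ∎

The construction rests on the following descent property.

**Lemma 2.2.** *If $D$ is vertical, then $c_D(\nu)$ depends only on $\pi(\nu)$.*

*Proof.* Put $\bar\nu=\pi(\nu)$. If $\bar\nu=0$, then by properness of $q$ the center of $\nu$ meets $X_0$ and dominates $Y$. So $c_D(\nu)=0$.

Otherwise choose a smooth projective model $\widetilde Y$ of $Y$ on which $\bar\nu=b\operatorname{ord}_E$ for a prime divisor $E$. Choose a smooth projective $\widetilde X$ with a birational morphism $\mu\colon\widetilde X\to X$ such that $q$ induces a morphism $p\colon\widetilde X\to\widetilde Y$.

The fibers of $p$ are connected, and $\mu$ sends a general one into a $V$-class. Near a general point $y\in E$ the morphism $p$ is flat. Hence any pair of points of $p^{-1}(y)$ is a limit of pairs lying in general fibers. By Lemma 1.1, $\mu(p^{-1}(y))$ lies in a $V$-class, and $\mu^*D$ is numerically trivial on $p^{-1}(y)$.

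The support of $\mu^*D$ does not dominate $\widetilde Y$. Zariski's lemma gives $\mu^*D=a\,p^*E$ over the generic point of $E$, for some $a\in\mathbb Q$. Every valuation extending $\bar\nu$ thus takes the value $ab$ on $D$. ∎

For an orbit $\Omega$ set $I_\Omega=\mathcal D_\Omega\cap\mathcal D^v$.

**Proposition 2.3.** *The map $q$ extends to an equivariant morphism $\phi\colon X\to Z$ with connected fibers, where $Z$ is a complete $\mathbb Q$-factorial embedding of $Y$. Moreover:*

(i) *taking preimages identifies the $B$-stable prime divisors of $Z$ with $\mathcal D^v$, and those containing $\phi(\Omega)$ with $I_\Omega$;*

(ii) *$\phi^*\mathcal N^1(Z)=\ell^\perp$, and $\ker\pi$ is spanned by the $e_D$ with $D\in\mathcal D^h$;*

(iii) *each closed orbit lies in all horizontal divisors but one;*

(iv) *$\phi$ contracts the curves of every quasi-unsplit family of class $\ell$.*

*Proof.* Let $O$ be a closed orbit. The cone $\sigma_O\cap\mathcal V$ has nonempty interior. On it, the $c_D$ with $D\in\mathcal D_O$ are the coordinates in the basis $(e_D)_{D\in\mathcal D_O}$. By Lemma 2.2, the coordinates indexed by $I_O$ vanish on $\ker\pi$. Therefore the horizontal members of $\mathcal D_O$ give a basis of $\ker\pi$, and the vectors $\pi(e_D)$, $D\in I_O$, form a basis of $\pi(N_{\mathbb Q})$. Together with Lemma 2.1 this proves (iii) and the second half of (ii).

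Let $\tau_\Omega=\pi(\sigma_\Omega)$, the simplicial cone generated by $\pi(e_D)$ for $D\in I_\Omega$. For vertical $D$, the function $c_D$ descends to a continuous piecewise linear function $\bar c_D$ on $\mathcal V(Y)$, and
$$\bar\nu=\sum_{D\in\mathcal D^v}\bar c_D(\bar\nu)\,\pi(e_D).$$
The support of $\bar c(\bar\nu)$ is always some $I_\Omega$, so it has at most $\operatorname{rk}Y$ elements.

We claim that, for $O$ closed, $\bar c(\bar\nu)$ is supported in $I_O$ for every $\bar\nu\in\tau_O\cap\mathcal V(Y)$. Work over $\mathbb R$, in the convex set $\operatorname{Int}\tau_O\cap\mathcal V(Y)$. The subset where the claim holds is nonempty and closed. At each of its points the support equals $I_O$. Nearby supports contain $I_O$, and hence equal it because $|I_O|=\operatorname{rk}Y$. So the subset is also open, and it is the whole convex set. Taking closures proves the claim.

Consequently, if the face of $\tau_O$ indexed by $I\subseteq I_O$ contains $\bar\nu\in\mathcal V(Y)$ in its relative interior, then $I$ is the support of $\bar c(\bar\nu)$. So this face is one of the $\tau_\Omega$, and the relative interiors of the cones indexed by the distinct sets $I_\Omega$ partition $\mathcal V(Y)$.

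Since $q$ is a fiber bundle with integral fibers, the vertical colors $D$ correspond bijectively to the colors of $Y$, whose vectors are the $\pi(e_D)$. For $G$-stable $D$ we have $\pi(e_D)\in\mathcal V(Y)$. Attach to $\tau_\Omega$ the colors in $I_\Omega$. By (S3) and (S1), we obtain a complete $\mathbb Q$-factorial embedding $Z$, and $q$ extends to a morphism $\phi$ sending $\Omega$ onto the orbit with cone $\tau_\Omega$. This gives (i), and Lemma 2.1 completes (ii).

As $q$ is proper, $\phi^{-1}(Y)=X_0$. The general fiber of $\phi$ is thus connected, and all fibers are connected because $Z$ is normal.

For (iv), take a member of the family through a point lying over the open $B$-orbit of $Z$. It misses every vertical divisor, so it maps into that orbit, which is affine. Hence it is contracted. By the rigidity lemma, all members are contracted. ∎

## 3. Special fibers

**Theorem 3.1.** *Every fiber of the morphism $\phi$ of Proposition 2.3 is a $V$-class.*

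Fix an orbit $\Theta\subseteq Z$. Let $I\subseteq\mathcal D^v$ be the corresponding set of divisors, and put $W=\phi^{-1}(\Theta)$. Then $W$ is connected and is a union of $V$-classes.

**Lemma 3.2.** *Let $\Omega$ be an orbit which is open in $W$. Let $q'\colon X'_0\to Y'$ be the map of Lemma 1.2 for $X'=\overline\Omega$. Then $\phi$ induces a map $Y'\to\Theta$, and $\operatorname{rk}Y'=\operatorname{rk}\Theta$.*

*Proof.* The map exists because $\phi$ contracts $V$-curves. Put $\mathcal J=\mathcal D^h\smallsetminus\mathcal D_\Omega$, and fix $\chi\in M(Y')\subseteq M(\Omega)$. By (S4) and Proposition 2.3, $M(\Theta)_{\mathbb Q}$ is the annihilator of the $e_D$ with $D\in I\cup\mathcal D^h$. So it suffices to prove
$$\langle e_D,\chi\rangle=0\qquad\text{for every }D\in\mathcal J.$$

A $V$-curve meeting $\Omega$ lies in $W$, and hence in $X'$. Thus every fiber of $q'$ contains a $V$-curve, and meets $D$. Choose a component $D'$ of $D\cap X'$ which dominates $Y'$. It is a $B$-stable prime divisor of $X'$, and it lies in no vertical divisor outside $I$. Since $f_\chi|_{X'}$ comes from $Y'$,
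$$0=\operatorname{ord}_{D'}(f_\chi|_{X'})=\sum_{E\in\mathcal J}m_E\langle e_E,\chi\rangle,\tag{1}$$
where $m_E\geq 0$ is the multiplicity of $D'$ in $E|_{X'}$. If $D$ is the only member of $\mathcal J$ containing $D'$, we are done.

Suppose that there is another one. Then $D'$ is not $G$-stable. Otherwise its rank would be $\operatorname{rk}\Omega-1$ by (S4) applied in $X'$, and at most $\operatorname{rk}\Omega-2$ by (S4) applied in $X$.

So a simple root $\alpha$ moves $D'$. It also moves every $E\in\mathcal J$ containing $D'$, since a group $P_\alpha$ stabilizing $E$ stabilizes the components of $E\cap X'$. By (S5), $\alpha\in\Sigma$, and there are exactly two such divisors $D_\pm$, one of which is $D$. Their multiplicities $m_\pm$ are positive integers by (S1). In view of (1), it is enough to show that one of $\langle e_{D_\pm},\chi\rangle$ vanishes.

If $\alpha\in M(\Omega)$, then $\alpha$ is a spherical root of $X'$. This would give $1=\operatorname{ord}_{D'}(f_\alpha|_{X'})=m_++m_-$, which is impossible. Hence $\alpha\notin M(\Omega)$, and $D'$ is the only color of $X'$ moved by $\alpha$. Since $D'$ dominates $Y'$, (S5) shows that $\alpha^\vee$ vanishes on $M(Y')$.

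Choose $\nu\in\mathcal V\cap\operatorname{RelInt}\sigma_\Omega$ and put $\nu_s=\nu+s\,\alpha^\vee|_M$. The root $\alpha$ is nonpositive and not identically zero on $\sigma_\Omega$, so $\langle\nu,\alpha\rangle<0$. As $\alpha^\vee$ is nonpositive on the other spherical roots,
$$\nu_s\in\mathcal V\quad\text{whenever } s\ge0\text{ and }\langle\nu_s,\alpha\rangle\le0.\tag{2}$$

Take $s>0$ small. By continuity of the $c_E$, the center of $\nu_s$ is the closure of an orbit $\Omega_s\subseteq X'$. By (S4), it is also the center of the invariant valuation $s\alpha^\vee|_{M(\Omega)}$ of $X'$. This valuation is trivial on $\mathbb C(Y')$. As $q'$ is proper, $\Omega_s$ lies in $X_0'$ and maps onto $Y'$. Therefore $\chi\in M(\Omega_s)$, and we are done if $\Omega_s$ lies in $D_+$ or in $D_-$.

Assume that it lies in neither. We have $\pi(\nu_s)=\pi(\nu)$, so Lemmas 2.2 and 2.1 give a number $t$ such that
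$$0=c_{D_\pm}(\nu_s)=s-t\,d_{D_\pm},\qquad c_E(\nu_s)=c_E(\nu)-t\,d_E\quad(E\ne D_\pm).$$
Thus $t>0$ and $d_{D_+}=d_{D_-}$. Since all coefficients are nonnegative, $\mathcal J=\{D_+,D_-\}$. Hence
$$\alpha^\vee|_M=-\sum_{E\in\mathcal D^h\cap\mathcal D_\Omega}\frac{d_E}{d_{D_+}}\,e_E,$$
and the sum is nonempty because $\alpha\in M$.

Increase $s$ until $\nu_s$ first reaches a proper face of $\sigma_\Omega$. It still lies in $\mathcal V$ by (2), and its vertical coordinates are unchanged. Its center therefore gives an orbit in $W$, different from $\Omega$, whose closure contains $\Omega$. This contradicts the openness of $\Omega$ in $W$. ∎

*Proof of Theorem 3.1.* **Step 1: the $V$-classes in $W$ form a homogeneous space.** In Lemma 3.2, equality of ranks and (S3) imply that $Y'\to\Theta$ is proper. So $X_0'$ is closed in $W$, and it is a whole irreducible component of $W$. Thus $G$ acts transitively on the $V$-classes meeting any one component. As $W$ is connected, $G$ acts transitively on all $V$-classes in $W$.

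Take a fiber $F'$ of some $q'$. Let $K\subseteq\Gamma\subseteq Q$ be the stabilizers of $F'$, of its $V$-class, and of the point $\phi(F')$. Since $Q/K$ is complete, $K$ contains a Borel subgroup of the identity component $Q^0$. Any subgroup of $Q^0$ containing a Borel subgroup is parabolic, so $\Gamma$ is closed. We obtain an equivariant map of sets over $\Theta$,
$$h\colon W\to G/\Gamma,$$
whose fibers are the $V$-classes. It is a morphism on each orbit. The space $G/\Gamma$ is proper over $\Theta$ and has the same rank.

Suppose that $Q/\Gamma$ is finite. Then $Q^0$ preserves every $V$-class in the fiber over $\phi(F')$, and it has finitely many orbits in this fiber. By Lemma 1.1(i), each irreducible component of the fiber lies in one class. Connectedness then proves the theorem over $\Theta$. We now assume $\dim Q/\Gamma>0$ and derive a contradiction.

**Step 2: passage to a slice.** Apply (S6) to $\Theta\subseteq Z$. We get a Levi subgroup $L$, an affine slice $S_Z$, and a closed $L$-orbit $A=S_Z\cap\Theta$. Put $B_L=B\cap L$ and $S=\phi^{-1}(S_Z)$. Let $S'$ be the preimage of $A$ in $G/\Gamma$.

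The products $P^u\times S$ and $P^u\times S'$ are open in $X$ and $G/\Gamma$. So $S$ and $S'$ are spherical $L$-varieties, with $\mathbb C[S]=\mathbb C[S_Z]$ and $\operatorname{rk}S'=\operatorname{rk}A$. Proposition 2.3(i) gives:

$(*)$ every $B_L$-stable prime divisor of $S$ which does not dominate $S_Z$ contains $\phi^{-1}(A)$.

Each $L$-orbit of $S'$ maps onto $A$, so it has maximal rank and is open by (S4). Thus $S'$ is homogeneous. It contains complete curves, so it differs from its open $B_L$-orbit, which is affine. Hence $S'$ has a color $E$.

**Step 3: a contracting action.** Choose an $L$-invariant valuation $\nu$ of $S$ centered over $A$. The Gram matrix of the spherical roots of $S$ is positive definite with nonpositive off-diagonal entries, so its inverse has nonnegative entries. There are therefore $a_\gamma\ge0$ such that
$$\xi=\nu+\sum_\gamma a_\gamma(\gamma,\cdot)$$
vanishes on all spherical roots of $S$.

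On dominant weights we have $\xi\ge\nu$. Thus $\xi$ is nonnegative on the highest weights of $\mathbb C[S_Z]$, and positive on those of the ideal of $A$. Let $\lambda$ be the corresponding $\mathbb C^*$-action on $S$, given by (S2). For the induced action on $S_Z$, every point has a limit in $A$ as $t\to0$. By properness,
$$\beta(x)=\lim_{t\to0}\lambda(t)x\in\phi^{-1}(A)$$
exists for all $x\in S$. The map $\beta$ is $L$-equivariant. Let $S^\circ$ be the open $L$-orbit of $S$, and let $\Omega_0=\beta(S^\circ)$.

Each point of $\Omega_0$ has a $\lambda$-stable affine neighborhood $U$ in $S$ [Sum74]. A point $x$ lies in $U$ whenever $\beta(x)$ does, and this happens for general $x$. So $\mathbb C[U]$ has no negative weights, and $\beta|_U$ is a morphism onto the fixed locus $U^\lambda$. The locally closed subset $U\cap\Omega_0$ is dense in $U^\lambda$, and hence open in it. Consequently $S^+=\beta^{-1}(\Omega_0)$ is open in $S$, and $\beta\colon S^+\to\Omega_0$ is a morphism which is the identity on $\Omega_0$.

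**Step 4: the contradiction.** Consider the equivariant morphism $g=h\circ\beta\colon S^+\to S'$. Let $x,x'\in S^\circ$ have the same image under $\phi$. For every $t$, the points $\lambda(t)x$ and $\lambda(t)x'$ lie in one fiber over the open orbit $Y$, so they are equivalent. By Lemma 1.1(i), so are their limits. Hence $g(x)=g(x')$.

It follows that the divisor $g^{-1}(E)\cap S^\circ$ is a union of fibers of $\phi|_{S^\circ}$, so it does not dominate $S_Z$. By $(*)$ its closure contains $\Omega_0$, and therefore $g(\Omega_0)\subseteq E$. But $g(\Omega_0)=S'$, because $S'$ is homogeneous. ∎

## 4. Geometric description

We now pass from one family to all covering lines.

**Theorem 4.1.** *Let $X\subset\mathbb P^N$ be a $\mathbb Q$-factorial spherical variety covered by lines, and let $\ell_1,\dots,\ell_r$ be the distinct classes of its covering lines. There is a unique equivariant morphism $\phi\colon X\to Z$ onto a complete $\mathbb Q$-factorial spherical variety such that:*

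(i) *two points have the same image if and only if a chain of covering lines joins them.*

*Moreover:*

(ii) *the $\ell_i$ are linearly independent, they generate the cone of curves contracted by $\phi$, and $\rho_Z=\rho_X-r$;*

(iii) *the covering lines of class $\ell_i$ have their own quotient $\phi_i\colon X\to Z_i$, with $\rho_{Z_i}=\rho_X-1$, and the general fibers $F$ of $\phi$ and $J_i$ of $\phi_i$ satisfy $\dim F\ge\sum_i\dim J_i$;*

(iv) *$Z$ is projective if $X$ is horospherical, or if some closed orbit lies in no color.*

*Proof.* The connected group $G$ preserves each irreducible component of the variety of lines of $X$. So the covering components are invariant quasi-unsplit families, and they contain every line meeting the open orbit. Choose one such component $V_i$ of class $\ell_i$ for each $i$.

Let $O$ be a closed orbit. By Proposition 2.3(iii), exactly one member $D_i(O)$ of the basis $\mathcal D\smallsetminus\mathcal D_O$ has nonzero degree on $\ell_i$. Thus each $\ell_i$ is a positive multiple of a vector of the dual basis. The $\ell_i$ all have degree one, so no two are proportional. They are therefore linearly independent, and $D_i(O)\cdot\ell_j=0$ for $j\neq i$.

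Construct successively
$$X=X^{(0)}\to X^{(1)}\to\dots\to X^{(r)}=Z$$
so that $\mathcal N^1(X^{(j)})$ pulls back to $\{\ell_1,\dots,\ell_j\}^\perp$. This is possible because $\ell_j$ has nonzero image in $\mathcal N_1(X^{(j-1)})$. Hence $V_j$ induces an invariant quasi-unsplit family on $X^{(j-1)}$, and we take its quotient.

By Proposition 2.3(iv), the composite $\phi$ contracts all covering lines. Conversely, by Theorem 3.1 each fiber of $X^{(j-1)}\to X^{(j)}$ is connected by images of lines of $V_j$. Lifting these lines and using induction on $j$ proves (i). Uniqueness holds because a proper morphism with connected fibers onto a normal variety is determined by its fibers.

A contracted curve $C$ has class $\sum a_i\ell_i$. Choose a closed orbit $O\subseteq\overline{G\cdot C}$. Some translate of $C$ is not contained in $D_i(O)$, so $a_i\ge0$. This proves (ii).

Applying the construction to $V_i$ alone gives $\phi_i$. Every curve in $J_i$ has class a positive multiple of $\ell_i$. So $J_i$ maps finitely to $X^{(i-1)}$, into a general fiber of $X^{(i-1)}\to X^{(i)}$. Adding dimensions proves (iii).

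Either hypothesis of (iv) gives a closed orbit $O_0$ with $\sigma_{O_0}\subseteq\mathcal V$. This property passes to each quotient, so it suffices to treat one step, with the notation of §2 and $X$ projective.

Let $D_0$ be the horizontal divisor not containing $O_0$. By (S3) there is an orbit $\Omega$ with $\mathcal D_\Omega=\mathcal D^h\smallsetminus\{D_0\}$, and $\overline\Omega$ maps onto $Z$. Take $H$ ample on $X$ and write
$$H-\frac{H\cdot\ell}{d_{D_0}}\,D_0\equiv\phi^*H_Z .$$
Any closed orbit $\Theta\subseteq Z$ is the image of a closed orbit $O\subseteq\overline\Omega$, and
$$\mathcal D\smallsetminus\mathcal D_O=\{D_0\}\cup(\mathcal D^v\smallsetminus I_O).$$
The coordinates of $H$ in this basis are positive, and that of $D_0$ is $(H\cdot\ell)/d_{D_0}$. Hence $H_Z$ has positive coordinates in the basis attached to $\Theta$. By (S1), $H_Z$ is ample. ∎

*Remark* 4.2. The inequality in (iii) can be strict. For the flag threefold of $\mathrm{SL}_3$ in $\mathbb P^7$, we have $J_1\cong J_2\cong\mathbb P^1$, while $Z$ is a point.

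## 5. The toric case

**Corollary 5.1.** *In Theorem 4.1, suppose that $X$ is toric. Then each $J_i$ is a projective join of pairwise disjoint invariant subvarieties, and has Picard number one. For every maximal invariant affine open set $U\subseteq Z$,*
$$\phi^{-1}(U)\cong(J_1\times\dots\times J_r\times\mathbb C^{\dim Z})/\Gamma$$
*for a finite subgroup $\Gamma$ of the torus. If $X$ is smooth, then $\Gamma$ is trivial.*

*Proof.* Let $\mathcal D_i=\{D\in\mathcal D\mid D\cdot\ell_i>0\}$, and let $N_i$ be the span of the corresponding vectors. Every invariant prime divisor misses some fixed point $O$, so each member of $\mathcal D_i$ is some $D_i(O)$. The sets $\mathcal D_i$ are therefore disjoint.

By Proposition 2.3, the fan of $J_i$ in $N_i$ consists of the cones on the proper subsets of $\mathcal D_i$. Thus $J_i$ is $\mathbb Q$-factorial of Picard number one. It is covered by lines, so it is a join by [CD08, Corollary 2.8].

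Each maximal cone of $X$ is generated by all but one member of every $\mathcal D_i$, together with a set $I$ of other divisors. Hence
$$N_{\mathbb Q}=N_1\oplus\dots\oplus N_r\oplus\operatorname{span}(e_D\mid D\in I).$$
By construction, $\phi$ is induced by the quotient by $\bigoplus N_i$, and $U$ corresponds to such a set $I$. The fan of $\phi^{-1}(U)$ is contained in the product of the fans of the $J_i$ with the cone on $I$. By properness the two fans have the same support, so they coincide.

Let $N=\operatorname{Hom}(M,\mathbb Z)$. Then $\Gamma$ is the quotient of $N$ by $\bigoplus_i(N\cap N_i)\oplus\bigoplus_{D\in I}\mathbb Ze_D$. If $X$ is smooth, this sublattice contains a basis of $N$. ∎

*Example* 5.2 (Double fibers). Let $\Pi=\operatorname{Conv}((0,0),(2,0),(0,1))$ be the polygon of the quadric cone. Consider the simple polytope $\Pi\times[0,2]$ with respect to the lattice
$$M=\{(a,b,c)\in\mathbb Z^3\mid a\equiv c \bmod 2\}.$$
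Every lattice point of its $k$-th dilate is a sum of $k$ of its lattice points. Indeed, if $a$ and $c$ are odd, subtracting $(1,0,1)$ gives a point of the $(k-1)$-st dilate. If they are even, halving them reduces the assertion to the product of a standard triangle and a unit segment. We obtain a $\mathbb Q$-factorial toric threefold $X\subset\mathbb P^6$ with $\rho_X=2$.

The coordinate $b$ has width one, so $X$ is covered by lines. One elementary contraction of $X$ has conics as general fibers, since $c$ is primitive and has width two. Hence $r=1$, and $\phi$ is the other contraction $X\to\mathbb P^1$, given by the character $(0,0,2)$.

Its general fiber is a quadric cone. The facet $c=0$ corresponds to a plane, along which this character vanishes to order two. So $\phi$ has a double plane as a fiber, and is not locally trivial. The argument for local triviality in [CD08] assumes that all fibers, with their reduced structure, are isomorphic; this fails here.

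*Example* 5.3 (A fiber which is not a product). Take $\Pi\times\Pi$ with the lattice $\{(a,b,a',b')\in\mathbb Z^4\mid a\equiv a'\bmod 2\}$. The same argument gives an embedded $\mathbb Q$-factorial toric fourfold $X$ with $\rho_X=2$. Both $b$ and $b'$ have width one, so $Z$ is a point and $F=X$.

The characters $(0,0,a',b')$ with $a'$ even define an elementary contraction $X\to\mathbb P^2$. It pulls back a line to twice the divisor of the facet $a'=0$. Hence $X$ is not a product of two varieties of Picard number one.

## 6. Sharpness

*Example* 6.1 ($\mathbb Q$-factoriality is needed). Let $\Delta$ be the standard triangle, and consider the polytope $\operatorname{Conv}(2\Delta\times\{0\},-2\Delta\times\{1\})$. Every lattice point of $k\Delta-l\Delta$ is a difference of lattice points of $k\Delta$ and $l\Delta$. So the polytope defines a projectively normal toric threefold $X\subset\mathbb P^{11}$.

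Only the last coordinate has width one. By [FI21, §3], every line meeting the open orbit is therefore an orbit closure of the corresponding one-parameter subgroup. The covering lines join corresponding points of two Veronese surfaces under the standard Cremona transformation. They are parametrized by its graph, the del Pezzo surface of degree six.

Each of the six boundary curves of the graph is contracted by one of the two projections. So all lines over the boundary lie in one class, whereas each remaining line is a class by itself. A quotient as in Theorem 4.1(i) would be a complete toric surface with only two orbits, which does not exist.

**Proposition 6.2.** *There is a smooth spherical variety $X\subset\mathbb P^N$ of dimension $21$, covered by lines, for which $r=1$ and $Z$ is not projective.*

*Proof.* As in Hironaka's example of a non-projective threefold, we produce an effective $1$-cycle on $Z$ which is numerically trivial.

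**The charts.** Let $E=E_1\oplus E_2$ with $\dim E_i=4$. Let $\mathcal F\subset\bigwedge^4E\times\bigwedge^3E$ be the affine multicone over the flag variety $\mathrm{Fl}(3,4;E)$. Its coordinate ring is the Cox ring of the flag variety, so it is factorial. Write $(p,q)$ for a point of $\mathcal F$, and $p_j,q_j$ for the components with $j$ factors in $E_2$.

The group $G=\mathrm{GL}(E_1)\times\mathrm{GL}(E_2)\times(\mathbb C^*)^6$ acts on $\mathcal F\times\mathbb C^4$, where the torus scales $p$, $q$ and the coordinates $u_1,\dots,u_4$. This action is spherical. Indeed, graphs of isomorphisms $E_1\to E_2$ with a hyperplane form an open subset $\mathrm{GL}_4\times\mathbb P^3$ of the flag variety. A product of Borel subgroups has an open orbit on $\mathrm{GL}_4$, whose stabilizer is a maximal torus, and that torus has an open orbit on $\mathbb P^3$.

Let $T=(\mathbb C^*)^4$ act through the center of $G$, with the following weights on the coordinates.

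| $p_j$ | $q_j$ | $u_1$ | $u_2$ | $u_3$ | $u_4$ |
|---|---|---|---|---|---|
| $(4-j,j,1,0)$ | $(3-j,j,0,1)$ | $(0,-1,0,0)$ | $(-1,0,0,0)$ | $(1,-1,1,0)$ | $(-1,1,0,0)$ |

Put $R=\mathbb C[\mathcal F\times\mathbb C^4]$. The linear form $(-2,-1,9,7)$ is positive on all these weights, so $\overline Z=\operatorname{Proj}\bigoplus_{m\geq 0}R_{(0,0,m,0)}$ is projective. The elements
$$s_1=p_4u_1^4,\qquad s_2=p_0u_2^4,\qquad s_3=u_3u_4$$
have weight $(0,0,1,0)$. They define $G$-stable affine open sets $U_i\subset\overline Z$, with union $U$.

For $w=(1,1,0,1)$, the quotients $X_i=\operatorname{Proj}\bigoplus_{m\ge0}R[s_i^{-1}]_{mw}$ glue to a projective morphism $\psi\colon X_U\to U$. Consider the one-parameter subgroups
$$\gamma_0=(0,0,0,1),\quad\gamma_1=(1,0,0,0),\quad\gamma_2=(0,1,0,0),\quad\gamma_3=(-1,-1,0,3).$$
Each has degree one on $w$. To compute $X_i$, use $T$ to set the two variables occurring in $s_i$ equal to $1$. The remaining torus has $\gamma_0,\gamma_i$ as a basis of one-parameter subgroups.

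- For $i=1$, the $4$-space is the graph of a matrix, given by $p_3$, and $q$ is determined by $q_3\in\mathbb C^4$. Under $\gamma_1$, the coordinates $p_3,u_3$ have weight $1$, the coordinates $u_2,u_4$ have weight $-1$, and $q_3$ has weight $0$. So $X_1$ is the product of $\mathbb P^3$ with the total space of $\mathcal O_{\mathbb P^{16}}(-1)^{\oplus2}$.
- For $i=2$, the same description holds with $p_1,u_4$ of weight $1$, with $u_1,u_3$ of weight $-1$, and with $q_0$ in place of $q_3$.
- For $i=3$, the weights under $\gamma_3$ are $1$ for $u_1,u_2$, then $0$ for $q$, and $-4$ for $p$. So $X_3$ is a vector bundle of rank $5$ over $\mathbb P^1\times\mathrm{Gr}(3,E)$, with fiber coordinate $p\in q\wedge E$.

Thus $T$ acts freely on the semistable locus, and $X_U$ is smooth of dimension $21$. The line bundle $H$ defined by $w$ is $\psi$-very ample. The sets $U_1,U_2$ are affine cones over $\mathbb P^{16}\times\mathbb P^1$, and $U_3$ is an affine cone over $\mathrm{Gr}(4,E)\times\mathbb P^1$. Away from the three vertices, $U$ is smooth and $\psi$ is the $\mathbb P^3$-bundle $\mathbb P(\psi_*H)$.

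**Compactification.** Extend $\psi_*H$ to an equivariant coherent sheaf on $\overline Z$. By equivariant flattening and resolution, we find a projective modification $\widetilde Z\to\overline Z$, isomorphic over $U$, with two properties away from the three vertices: $\widetilde Z$ is smooth, and the pulled-back sheaf modulo torsion is locally free. Glue the associated projective bundle to $X_U$.

This gives a smooth spherical variety $X$, proper over $\widetilde Z$, on which $H$ extends to a relatively very ample line bundle. Twist $H$ by a sufficiently ample line bundle from $\widetilde Z$. It becomes very ample, and every curve not contracted in $\widetilde Z$ has degree at least two. The lines meeting the open orbit are then lines in the fibers $\mathbb P^3$. In particular $r=1$.

**The relation.** Let $C_0$ be a line in a general fiber $\mathbb P^3$. For $i=1,2$, let $C_i$ be a line in $\{pt\}\times\mathbb P^{16}\subset X_i$. Let $C_3=\mathbb P^1\times\{pt\}$ in the zero section of $X_3$.

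Since $R$ is factorial, every line bundle on $X_U$ comes from a character $\chi$ of $T$. Its degree on $C_i$ is $\langle\gamma_i,\chi\rangle$. From $\gamma_1+\gamma_2+\gamma_3=3\gamma_0$ we obtain
$$C_1+C_2+C_3\equiv3C_0\quad\text{on }X.$$
Line bundles on $X_U$ extend to the smooth variety $X$, so $C_1$ is not numerically proportional to $C_0$. By Theorem 4.1(ii), $\phi$ does not contract $C_1$. Hence $\phi_*(C_1+C_2+C_3)$ is a nonzero effective cycle which is numerically trivial, and $Z$ is not projective. ∎

## References

[BCD07] L. Bonavero, C. Casagrande, S. Druel, *On covering and quasi-unsplit families of curves*, J. Eur. Math. Soc. 9 (2007), 45–57.

[BLV86] M. Brion, D. Luna, Th. Vust, *Espaces homogènes sphériques*, Invent. Math. 84 (1986), 617–632.

[Bri89] M. Brion, *Groupe de Picard et nombres caractéristiques des variétés sphériques*, Duke Math. J. 58 (1989), 397–424.

[Bri90] M. Brion, *Vers une généralisation des espaces symétriques*, J. Algebra 134 (1990), 115–143.

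[Bri93] M. Brion, *Variétés sphériques et théorie de Mori*, Duke Math. J. 72 (1993), 369–404.

[Cam81] F. Campana, *Coréduction algébrique d'un espace analytique faiblement kählérien compact*, Invent. Math. 63 (1981), 187–223.

[CD08] C. Casagrande, S. Di Rocco, *Projective $\mathbb Q$-factorial toric varieties covered by lines*, Commun. Contemp. Math. 10 (2008). Statements are quoted from arXiv:math/0512385.

[FI21] K. Furukawa, A. Ito, *A combinatorial description of dual defects of toric varieties*, Commun. Contemp. Math. 23 (2021); arXiv:1605.05801.

[GH15] G. Gagliardi, J. Hofscheier, *Homogeneous spherical data of orbits in spherical embeddings*, Transform. Groups 20 (2015); arXiv:1312.2940.

[Ito15] A. Ito, *Algebro-geometric characterization of Cayley polytopes*, Adv. Math. 270 (2015); arXiv:1202.6663.

[IZ17] N. Ilten, A. Zotine, *On Fano schemes of toric varieties*, SIAM J. Appl. Algebra Geom. 1 (2017).

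[Kno91] F. Knop, *The Luna–Vust theory of spherical embeddings*, Proceedings of the Hyderabad Conference on Algebraic Groups, Manoj Prakashan, 1991, 225–249.

[Kol96] J. Kollár, *Rational Curves on Algebraic Varieties*, Springer, 1996.

[NO12] C. Novelli, G. Occhetta, *Manifolds covered by lines and extremal rays*, Canad. Math. Bull. 55 (2012); arXiv:0805.2069.

[Sum74] H. Sumihiro, *Equivariant completion*, J. Math. Kyoto Univ. 14 (1974), 1–28.

[Tim11] D. Timashev, *Homogeneous Spaces and Equivariant Embeddings*, Springer, 2011.
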